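\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathop{\mathbb{E}}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\cut}[2]{\left\Vert #1\right\Vert_{(#2)}}

\title{On the Polynomial Szemer\'edi Theorem in Finite Commutative Rings:\\ A Short Proof via Cut Norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\{P_1,\ldots,P_m\}\subset\Z[y_1,\ldots,y_n]$ be an independent family. Bergelson and Best proved in \cite{bb} that subsets of a finite commutative ring contain the expected proportion of configurations $\{x,x+P_1(y),\ldots,x+P_m(y)\}$, up to a negative power of the least prime factor of the characteristic.

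We give a short, self-contained proof of their theorem. We keep the usual plan, PET induction followed by degree lowering, and make two main changes.
\begin{enumerate}
\item Cut norms take the place of Gowers norms. The estimate for linear averages becomes a change of variables, and the dual--difference interchange becomes one application of Cauchy--Schwarz.
\item The PET induction is run once, over $\Z$ and with formal shifts, before a ring is chosen. All that is then asked of the ring is that the values of a single integer polynomial usually be units.
\end{enumerate}
Apart from elementary inequalities, we quote only Fourier expansion on finite abelian groups and the Schwartz--Zippel lemma. The proof also covers noncommutative rings.
\end{abstract}

\section{Introduction}

\subsection{Independent polynomial configurations over finite commutative rings}

This article concerns configurations $\{x,x+P_1(y),\ldots,x+P_m(y)\}$ given by integer polynomials. Call such a configuration \emph{nontrivial} when its $m+1$ points are distinct. If the $P_k$ are distinct, nonzero, and vanish at the origin, then the polynomial Szemer\'edi theorem of Bergelson and Leibman \cite{bl} finds a nontrivial configuration in every set of integers of positive upper density.

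The family $\{P_1,\ldots,P_m\}$ is \emph{independent} if $\sum_k c_kP_k$ is nonconstant for every nonzero $c\in\Z^m$. For such families, configurations in finite fields of large characteristic can be counted with a power-saving error. Bourgain and Chang did this in \cite{bc} for $\{y,y^2\}$ over prime fields. Independent pairs were treated by Peluse in \cite{pel3} and by Dong, Li, and Sawin in \cite{dls}, and all independent families in one variable by Peluse in \cite{pel}. Bergelson and Best then passed to several variables and to rings. To state their result, we agree that rings have a unity $1\neq0$, that $\E$ denotes the average over a finite set, and that a function $f$ is \emph{1-bounded} if $|f|\leq1$.

\begin{theorem}[{\cite[Theorem 1.7]{bb}}]\label{main}
For every independent family $\mathbf P=\{P_1,\ldots,P_m\}\subset\Z[y_1,\ldots,y_n]$ there are $C,\gamma>0$ with the following property. Suppose that $R$ is a finite commutative ring and that the least prime factor $p$ of its characteristic exceeds $C$. Then all 1-bounded $f_0,\ldots,f_m:R\to\C$ satisfy
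\begin{equation}
\left|\E_{x\in R}\ \E_{y\in R^n}f_0(x)\prod_{k=1}^mf_k(x+P_k(y))-\prod_{k=0}^m\E_{x\in R}f_k(x)\right|\ \leq\ p^{-\gamma}.
\end{equation}
\end{theorem}

Our purpose is to give a short proof of Theorem~\ref{main}. Some remarks on the statement:
\begin{enumerate}
\item In \cite{bb}, the theorem is deduced from a version twisted by additive characters, and it is applied to count nontrivial configurations. We recover both results in Section~\ref{sec: consequences}.
\item Examples in \cite{bb} show that $p$ cannot be replaced in the error term by $|R|$ or by the characteristic.
\item Our proof works verbatim in any finite ring, if monomials are evaluated in the order $y_1^{\alpha_1}\cdots y_n^{\alpha_n}$. Indeed, we never multiply the values of two polynomials in $R$, and we translate the argument of a nonlinear polynomial only by integers, which are central.
\end{enumerate}

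\subsection{Motivation: How much of the known proof is needed?}

The only earlier proof of Theorem~\ref{main} that we know of is the one in \cite{bb}. It follows the plan of \cite{pel}: bound a character sum, control the average by a Gowers norm of high order using the PET induction of \cite{pet}, and lower the order one step at a time. The multidimensional theorems over prime fields due to Kuca \cite{kuca} and to He and Shao \cite{hs} are built on the same plan. These works over fields can appeal to the Weil bound and can divide by any nonzero coefficient.

Over a ring neither tool is available. In \cite{bb}, the character sum is estimated through the structure constants of $R$. The PET induction is carried out modulo the characteristic, along a path that depends on the ring and on the functions. This calls for heights of coefficients, a comparison of polynomials with polynomial functions, a uniform bound on the lengths of all possible paths, and a final sequence of row operations; see \cite[Sections 2.3, 7, 8]{bb}. We show that all of this can be omitted, and the theory of Gowers norms with it.

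\subsection{Heuristic: Why should zero divisors be harmless?}

Theorem~\ref{main} is explained in \cite{bb} as a finite counterpart of a theorem of Frantzikinakis and Kra \cite{frakra} on totally ergodic systems, with $p$ measuring how close the ring is to being totally ergodic. Concretely, every nonzero integer of absolute value less than $p$ is a unit. Bergelson and Best exploit this by differencing along small integers in their PET induction, and we take that idea from them.

Now suppose that all the differencing is planned in advance, with indeterminates for shifts. The coefficients that need inverting are then fixed nonzero integer polynomials in the shifts. At random integers of size $p^{\varepsilon}$, with $\varepsilon$ small, such polynomials are rarely zero and are always less than $p$ in absolute value. So their values are usually units, whatever the ring may be.

\subsection{Outline and discussion of the proof}\label{subsec: outline}

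Fix an independent family $\mathbf P$ and put $P_0=0$. For a tuple $F=(f_0,\ldots,f_m)$ of functions on $R$, let
\begin{equation}
\Lambda(F)\ :=\ \E_{x\in R}\ \E_{y\in R^n}\prod_{k=0}^mf_k(x+P_k(y)),\qquad \Pi(F)\ :=\ \prod_{k=0}^m\E f_k .
\end{equation}
Given a nonempty $J\subset\{0,\ldots,m\}$, call $F$ a \emph{$J$-tuple} if every $f_k$ is 1-bounded and, for each $k\notin J$, the function $f_k$ is a constant multiple of an additive character. We will prove the following statement by induction on $|J|$.
\begin{quote}
$T(J)$: There are $C,c>0$, depending only on $\mathbf P$, such that $|\Lambda(F)-\Pi(F)|\leq Cp^{-c}$ for every ring $R$ and every $J$-tuple $F$.
\end{quote}
Inducting on the number of functions that are not characters is a device from \cite{fra}, also used in \cite{kuca,hs}. It allows the polynomials to stay fixed throughout.

The case $|J|=1$ is a character sum estimate, which we obtain by Weyl differencing along integers. For the induction step we use the cut norms $\cut{\cdot}{s}$ defined in \eqref{cut norm}. These come from hypergraph regularity, and they serve as a substitute for Gowers norms in the work of Conlon, Fox, and Zhao on the relative Szemer\'edi theorem \cite{cfz,zhao}. The step has two parts.

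First, PET induction bounds $\Lambda(F)$ in terms of some $\cut{f_i}{s}$. We use it in the form given by Tao and Ziegler in \cite{tz}, with formal shifts, a distinguished polynomial, and weights measured from a moving base point. It ends with a linear average. The substitution familiar from the generalized von Neumann theorem of \cite{gt} shows this average to be one of those appearing in the definition of a cut norm. Each linear polynomial needs only one unit coefficient, and nothing is required of their pairwise differences.

Second, we lower $s$ to 1. The strategy is that of Peluse \cite{pel}, and we pass to the dual function by Cauchy--Schwarz as in \cite{pp} and \cite[Lemma 4.5]{bb}. The technical core of such arguments is the dual--difference interchange, which \cite{bb} imports from \cite[Lemma 5.1]{pel}. For cut norms, the Cauchy--Schwarz step underlying it gives a recursion in $s$, namely Lemma~\ref{lem: cut}(c), and the required estimate for the dual function follows by a one-line induction.

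Thus the individual techniques are known. Our contribution is the observation that, with cut norms and formal integer shifts, they fit together with no further machinery.

\subsection{Organization of the article}

Section~\ref{sec: prelim} fixes notation and proves what we need about cut norms. Sections~\ref{sec: base} and~\ref{sec: step} contain the base case and the ingredients of the induction step, which are assembled in Section~\ref{sec: proof}. Section~\ref{sec: consequences} records two consequences. The PET induction occupies Section~\ref{sec: PET}, which relies only on Section~\ref{sec: prelim}.

\section{Preliminaries}\label{sec: prelim}

Throughout, $R$ is a finite commutative ring and $p$ is the least prime factor of its characteristic. In averages, $x$, $h$, and $w$ range over $R$, and $y$ ranges over $R^n$. We put $\Delta_hg(x):=g(x+h)\ol{g(x)}$.

For quantities $X,Y\in[0,2]$, we write
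\begin{equation}
X\lesssim Y\qquad\text{if}\qquad X\leq C\,(Y+1/p)^c
\end{equation}
for some $C>0$ and $c\in(0,1]$. These constants may depend on the polynomials under discussion and on the order $s$ of a norm, but never on the ring or the functions. In particular, $X\lesssim0$ means that $X\leq Cp^{-c}$. The relation $\lesssim$ is transitive, two bounds with the same right-hand side may be added, and $X^2\lesssim Y$ implies $X\lesssim Y$. By concavity, if $X_h\lesssim Y_h$ uniformly in $h$, then $\E_hX_h\lesssim\E_hY_h$. When proving $X\lesssim Y$, we may assume that $p$ exceeds any given constant.

\subsection{Fourier analysis and cut norms}

By a \emph{character} we mean a homomorphism from $(R,+)$ to the unit circle. The characters form an orthonormal basis for the functions on $R$, so $g=\sum_\chi\hat g(\chi)\chi$ with $\hat g(\chi):=\E (g\ol\chi)$, and $\sum_\chi|\hat g(\chi)|^2=\E|g|^2$.

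We use van der Corput's inequality in the following form. Let $u=v'-v$, where $v$ and $v'$ are independent and uniform in a finite subset of $\Z^n$. By Cauchy--Schwarz, every $G:R^n\to\C$ satisfies
\begin{equation}\label{vdc}
\Big|\E_yG(y)\Big|^2\ \leq\ \E_y\Big|\E_vG(y+v)\Big|^2\ =\ \E_u\E_yG(y)\ol{G(y+u)}.
\end{equation}

For $s\geq1$, the \emph{cut norm of order $s$} of $g:R\to\C$ is
\begin{equation}\label{cut norm}
\cut gs\ :=\ \max_{b_1,\ldots,b_s}\Big|\E_{z\in R^s}g(z_1+\cdots+z_s)\prod_{r=1}^sb_r(z)\Big|,
\end{equation}
where $b_r$ ranges over the 1-bounded functions on $R^s$ that do not depend on $z_r$. (For $s=1$ it is only a seminorm.) It is unchanged when $g$ is translated or conjugated.

\begin{lemma}\label{lem: cut}
Let $s\geq1$, and let $g$ and $g_y$, $y\in R^n$, be functions $R\to\C$. Then
\begin{enumerate}[(a)]
\item $\cut g1=|\E g|$ and $\cut g2\leq\max_\chi|\E (g\chi)|$;
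\item $\E_h\cut{\Delta_hg}s\leq\cut g{s+1}$;
\item $\cut{\E_yg_y}{s+1}^2\leq\E_h\cut{\E_y\Delta_hg_y}s$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $s=1$, then $b_1$ is a constant. If $s=2$, then the average in \eqref{cut norm} equals $\sum_\chi\hat g(\chi)\E(b_1\chi)\E(b_2\chi)$, where $b_1$ and $b_2$ are viewed as functions of one variable. Now apply Cauchy--Schwarz and Parseval's identity.

(b) Write $\sigma=z_1+\cdots+z_s$. For each $h$, choose $b_{1,h},\ldots,b_{s,h}$ attaining $\cut{\Delta_hg}s$, and multiply $b_{1,h}$ by a unimodular constant to make the average nonnegative. Then
\[
\E_h\cut{\Delta_hg}s\ =\ \E_{z,h}g(\sigma+h)\,\ol{g(\sigma)}\prod_{r=1}^sb_{r,h}(z).
\]
This is one of the averages defining $\cut g{s+1}$, with $z_{s+1}=h$ and $b_{s+1}=\ol{g(\sigma)}$.

(c) Write the points of $R^{s+1}$ as $(z,w)$, and choose $b_1,\ldots,b_{s+1}$ attaining $\cut{\E_yg_y}{s+1}$. Since $b_{s+1}$ does not depend on $w$, Cauchy--Schwarz in $(y,z)$ gives
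\begin{align*}
\cut{\E_yg_y}{s+1}^2\ &\leq\ \E_{y,z}\Big|\E_wg_y(\sigma+w)\prod_{r=1}^sb_r(z,w)\Big|^2\\
&=\ \E_{h,w}\ \E_z\Big(\E_y\Delta_hg_y\Big)(\sigma+w)\prod_{r=1}^sb_r(z,w+h)\ol{b_r(z,w)}.
\end{align*}
For fixed $h$ and $w$, the average over $z$ has modulus at most $\cut{\E_y\Delta_hg_y}s$ by translation invariance.
\end{proof}

\subsection{Rings and polynomials}

We need one fact about rings.

\begin{lemma}\label{lem: unit}
Let $a$ be an integer with $0<|a|<p$. Then $aa'=1$ in $R$ for some integer $a'$. Consequently, if $\chi$ is a nontrivial character, then so is $\chi^a$.
\end{lemma}

\begin{proof}
The integer $a$ is coprime to the characteristic, so $a'$ exists, and $(\chi^a)^{a'}=\chi$.
\end{proof}

We also need one fact about polynomials, the Schwartz--Zippel lemma over the integers.

\begin{lemma}[\cite{schwartz}]\label{lem: SZ}
A nonzero integer polynomial in $k$ variables of total degree at most $K$ vanishes on at most a proportion $K/H$ of the points of $\{1,\ldots,H\}^k$.
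\end{lemma}

\section{The base case}\label{sec: base}

In this section we prove the following.

\begin{proposition}\label{prop: base}
The statement $T(J)$ holds when $|J|=1$.
\end{proposition}

\subsection{A character sum estimate}

\begin{lemma}\label{lem: weyl}
Let $\{Q_1,\ldots,Q_m\}\subset\Z[y_1,\ldots,y_n]$ be independent. If the characters $\chi_1,\ldots,\chi_m$ are not all trivial, then $\left|\E_y\prod_k\chi_k(Q_k(y))\right|\lesssim0$.
\end{lemma}

\begin{proof}
By a \emph{phase of degree $d$} we mean an expression $\phi(y)=\prod_{|\alpha|\leq d}\psi_\alpha(y^\alpha)$, where the $\psi_\alpha$ are characters and $\psi_\alpha\neq1$ for some multi-index with $|\alpha|=d$. We claim that
\begin{equation}\label{weyl}
\Big|\E_y\phi(y)\Big|^{2^{d-1}}\ \leq\ \frac{d-1}p\qquad\text{whenever }1\leq d<p.
\end{equation}
If $d=1$, then $\phi$ is a constant times a nontrivial character of $R^n$, so its mean is zero. Let $d\geq2$. Choose $\alpha$ with $|\alpha|=d$ and $\psi_\alpha\neq1$, choose $j$ with $\alpha_j>0$, and let $e_j$ be the $j$th standard basis vector. For an integer $a$, expand $\phi_a(y):=\phi(y)\ol{\phi(y+ae_j)}$ by the binomial theorem. The monomials of degree $d$ cancel, and the character attached to $y^{\alpha-e_j}$ is $\psi_\alpha^{-\alpha_ja}$. By Lemma~\ref{lem: unit}, $\phi_a$ is therefore a phase of degree $d-1$ if $0<|a|<p$. Take $a$ to be the difference of two independent uniform elements of $\{1,\ldots,p\}$, so that $a=0$ with probability $1/p$. Then \eqref{vdc}, convexity, and induction on $d$ give
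\[
|\E\phi|^{2^{d-1}}\ \leq\ \E_a|\E\phi_a|^{2^{d-2}}\ \leq\ \frac1p+\frac{d-2}p,
\]
which proves \eqref{weyl}.

Now write $Q_k=\sum_\alpha c_{k,\alpha}y^\alpha$. Then $\prod_k\chi_k(Q_k(y))=\prod_\alpha\psi_\alpha(y^\alpha)$ with $\psi_\alpha=\prod_k\chi_k^{c_{k,\alpha}}$. By independence, the vectors $(c_{1,\alpha},\ldots,c_{m,\alpha})$ with $\alpha\neq0$ span $\Q^m$, so their integer span contains $q\Z^m$ for some integer $q\geq1$. Hence each $\chi_k^q$ lies in the group generated by the $\psi_\alpha$ with $\alpha\neq0$. If $p>q$, then some $\chi_k^q$ is nontrivial by Lemma~\ref{lem: unit}, and thus so is one of these $\psi_\alpha$. Our product is then a phase of degree between 1 and $\max_k\deg Q_k$, and \eqref{weyl} applies once $p$ is large.
\end{proof}

\subsection{Proof of Proposition~\ref{prop: base}}

For $i\in\{0,\ldots,m\}$, define the \emph{dual function}
\begin{equation}\label{dual}
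D_iF(x)\ :=\ \E_y\prod_{k\neq i}f_k\big(x+P_k(y)-P_i(y)\big),
\end{equation}
and let $F[i\mapsto g]$ be the tuple $F$ with $f_i$ replaced by $g$. The substitution $x\mapsto x-P_i(y)$ shows that
\begin{equation}\label{duality}
\Lambda(F[i\mapsto g])\ =\ \E_xg(x)\,D_iF(x).
\end{equation}
The $m$ polynomials $P_k-P_i$, $k\neq i$, have the same span as $\mathbf P$, so they too form an independent family.

\begin{proof}[Proof of Proposition~\ref{prop: base}]
Let $J=\{i\}$, and write $f_k=c_k\chi_k$ for $k\neq i$. Then
\[
D_iF(x)\ =\ \prod_{k\neq i}f_k(x)\cdot\E_y\prod_{k\neq i}\chi_k\big(P_k(y)-P_i(y)\big).
\]
If every $\chi_k$ is trivial, then \eqref{duality} gives $\Lambda(F)=\Pi(F)$. Otherwise $\Pi(F)=0$, while $|\Lambda(F)|\lesssim0$ by \eqref{duality} and Lemma~\ref{lem: weyl}.
\end{proof}

\section{The induction step}\label{sec: step}

Fix $J$ with $|J|\geq2$. We say that an index $i\in J$ is \emph{$s$-controlled} if $|\Lambda(F)|\lesssim\cut{f_i}s$ for all $J$-tuples $F$.

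\subsection{Control by some cut norm}

The proof of the next proposition is postponed to Section~\ref{sec: PET}.

\begin{proposition}\label{prop: control}
Let $Q_1,\ldots,Q_m\in\Z[y_1,\ldots,y_n]$ be nonconstant. There is $s\geq1$, depending only on these polynomials, such that all 1-bounded $f,g_1,\ldots,g_m:R\to\C$ satisfy
\begin{equation}\label{control}
\Big|\E_{x,y}f(x)\prod_{k=1}^mg_k(x+Q_k(y))\Big|\ \lesssim\ \cut fs.
\end{equation}
\end{proposition}

Applied to the polynomials $P_k-P_i$, $k\neq i$, it shows by \eqref{duality} that each $i\in J$ is $s$-controlled for some $s$ depending only on $\mathbf P$.

\subsection{From order $s+1$ to order $s$}

\begin{lemma}\label{lem: lowering}
Let $i,j\in J$ be distinct, and assume $T(J\setminus\{i\})$. For every $s\geq1$, all $J$-tuples $F$ satisfy
\begin{equation}\label{dual bound}
\cut{D_iF}{s+1}\ \lesssim\ \cut{f_j}s.
\end{equation}
Consequently, if $i$ is $(s+1)$-controlled, then $j$ is $s$-controlled.
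\end{lemma}

\begin{proof}
We prove \eqref{dual bound} by induction on $s$. For any character $\chi$, the tuple $F[i\mapsto\chi]$ is a $(J\setminus\{i\})$-tuple with $|\Pi(F[i\mapsto\chi])|\leq|\E f_j|$. By Lemma~\ref{lem: cut}(a), \eqref{duality}, and $T(J\setminus\{i\})$,
\[
\cut{D_iF}2\ \leq\ \max_\chi|\Lambda(F[i\mapsto\chi])|\ \lesssim\ |\E f_j|\ =\ \cut{f_j}1.
\]
Now assume \eqref{dual bound} for some $s\geq1$. Since $\Delta_h$ turns a multiple of a character into a constant, $\Delta_hF:=(\Delta_hf_0,\ldots,\Delta_hf_m)$ is again a $J$-tuple. If $g_y(x)$ denotes the product in \eqref{dual}, then $\E_yg_y=D_iF$ and $\E_y\Delta_hg_y=D_i(\Delta_hF)$. Hence parts (c) and (b) of Lemma~\ref{lem: cut} give
\[
\cut{D_iF}{s+2}^2\ \leq\ \E_h\cut{D_i(\Delta_hF)}{s+1}\ \lesssim\ \E_h\cut{\Delta_hf_j}s\ \leq\ \cut{f_j}{s+1},
\]
which completes the induction.

Finally, suppose that $i$ is $(s+1)$-controlled. As $i\in J$, the tuple $F[i\mapsto\ol{D_iF}]$ is a $J$-tuple. By \eqref{duality}, Cauchy--Schwarz, and \eqref{dual bound},
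\[
|\Lambda(F)|^2\ \leq\ \E|D_iF|^2\ =\ \Lambda\big(F[i\mapsto\ol{D_iF}]\big)\ \lesssim\ \cut{D_iF}{s+1}\ \lesssim\ \cut{f_j}s.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec: proof}

\begin{proof}
We prove $T(J)$ by induction on $|J|$, starting from Proposition~\ref{prop: base}. Let $|J|\geq2$, and assume $T(J\setminus\{i\})$ for every $i\in J$. By Proposition~\ref{prop: control}, some index in $J$ is $s$-controlled for some $s$. Applying Lemma~\ref{lem: lowering} $s-1$ times, alternating between two indices of $J$, we obtain a 1-controlled index $j\in J$.

Given a $J$-tuple $F$, write $f_j=\E f_j+2g$, where $g$ is 1-bounded and has mean zero. The tuple $F':=F[j\mapsto\E f_j]$ is a $(J\setminus\{j\})$-tuple with $\Pi(F')=\Pi(F)$, so
\[
|\Lambda(F)-\Pi(F)|\ \leq\ |\Lambda(F')-\Pi(F')|+2|\Lambda(F[j\mapsto g])|\ \lesssim\ 0.
\]
Here we used $T(J\setminus\{j\})$ for the first term and $\cut g1=0$ for the second. This proves $T(J)$.

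Taking $J=\{0,\ldots,m\}$, we get $|\Lambda(F)-\Pi(F)|\leq Cp^{-c}$ for all tuples of 1-bounded functions. The right-hand side is at most $p^{-c/2}$ once $p>C^{2/c}$.
\end{proof}

\section{Consequences of Theorem~\ref{main}}\label{sec: consequences}

The twisted form of the theorem, \cite[Theorem 1.17]{bb}, is a special case of the untwisted one, by an identity already used in \cite{pel}.

\begin{cor}
Let $\{P_1,\ldots,P_m,Q_1,\ldots,Q_\ell\}\subset\Z[y_1,\ldots,y_n]$ be independent. There are $C,\gamma>0$ such that, if $p>C$, then all 1-bounded $f_0,\ldots,f_m$ and all characters $\psi_1,\ldots,\psi_\ell$ satisfy
\[
\Big|\E_{x,y}f_0(x)\prod_{k=1}^mf_k(x+P_k(y))\prod_{j=1}^\ell\psi_j(Q_j(y))-1_{\psi_1=\cdots=\psi_\ell=1}\prod_{k=0}^m\E f_k\Big|\ \leq\ p^{-\gamma}.
\]
\end{cor}

\begin{proof}
We have $\psi_j(Q_j(y))=\ol{\psi_j(x)}\,\psi_j(x+Q_j(y))$. Apply Theorem~\ref{main} to the whole family and to the functions $f_0\ol{\psi_1\cdots\psi_\ell},f_1,\ldots,f_m,\psi_1,\ldots,\psi_\ell$, recalling that a nontrivial character has mean zero.
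\end{proof}

As in \cite{bb}, the character sum estimate also lets us discard the configurations with a repeated point.

\begin{cor}
Let $\mathbf P$ be independent. Given $A_0,\ldots,A_m\subset R$, let $S$ be the proportion of pairs $(x,y)\in R\times R^n$ for which the points $x+P_k(y)$, $0\leq k\leq m$, are distinct and lie in $A_0,\ldots,A_m$ respectively. Then $\big|S-\prod_k(|A_k|/|R|)\big|\lesssim0$.
\end{cor}

\begin{proof}
For $j\neq k$, the proportion of $y$ with $P_j(y)=P_k(y)$ is $\E_\chi\E_y\chi(P_j(y)-P_k(y))$. The trivial character contributes $1/|R|\leq1/p$, and Lemma~\ref{lem: weyl} handles the others, so this proportion is $\lesssim0$. Now apply Theorem~\ref{main} with $f_k=1_{A_k}$.
\end{proof}

\section{A PET induction over the integers}\label{sec: PET}

It remains to prove Proposition~\ref{prop: control}. We first treat linear averages, then describe a differencing step, and then show that finitely many steps make any family linear.

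\subsection{Cut norms control linear averages}

\begin{lemma}\label{lem: linear}
Let $L_1,\ldots,L_s\in\Z[y_1,\ldots,y_n]$ have degree one. Suppose that in each $L_r$ some variable has a coefficient $a$ with $0<|a|<p$. Then all 1-bounded $f,g_1,\ldots,g_s$ satisfy
\[
\Big|\E_{x,y}f(x)\prod_{r=1}^sg_r(x+L_r(y))\Big|\ \leq\ \cut fs.
\]
\end{lemma}

\begin{proof}
Let $\ell_r=L_r-L_r(0)$. By Lemma~\ref{lem: unit}, there is $v_r\in\Z^n$ with $\ell_r(v_r)=1$ in $R$. Replace $(x,y)$ by $(\sum_kz_k,\ y-\sum_kz_kv_k)$, which is uniform in $R\times R^n$ when $(z,y)$ is uniform in $R^s\times R^n$. The argument of $g_r$ becomes $L_r(y)+\sum_k(1-\ell_r(v_k))z_k$, which does not depend on $z_r$. So for each $y$, the average over $z$ is one of those in \eqref{cut norm}.
\end{proof}

\subsection{The differencing step}

We work with integer polynomials in $y=(y_1,\ldots,y_n)$ and in further indeterminates $t=(t_1,t_2,\ldots)$, called \emph{parameters}. Unless we say otherwise, \emph{degree} means total degree in $y$. The \emph{leading form} of a polynomial is its homogeneous part of top degree in $y$.

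\begin{definition}
A \emph{system} is a finite set $\cF\subset\Z[t][y]$ consisting of $0$ and one or more polynomials of positive degree. Given $Q\in\cF$ with $\deg Q\geq2$, take an $n$-tuple $u$ of distinct parameters not occurring in $\cF$, and set
\[
P^*(y)\ :=\ Q(y)+(P-Q)(y+u),\qquad \cF_Q\ :=\ \{P,\ P^*\ :\ P\in\cF,\ \deg(P-Q)\geq1\}.
\]
We call the passage from $\cF$ to $\cF_Q$ a \emph{step}.
\end{definition}

Every $P^*$ in $\cF_Q$ has positive degree. For $P\neq0$, this is because setting $u=0$ in $P^*$ gives $P$. For $P=0$, the part of $P^*=Q(y)-Q(y+u)$ that is linear in $u$ is $-\sum_ju_j\,\partial Q/\partial y_j$, which has degree $\deg Q-1\geq1$. Since $0\in\cF_Q$, it follows that $\cF_Q$ is a system. A step does not increase the maximal degree. For example, the step with $Q=y^2$ gives
\[
\{0,\ y,\ y^2\}\ \longrightarrow\ \{0,\ y,\ -2uy-u^2,\ (1-2u)y+u-u^2\}.
\]

Now fix $R$, a 1-bounded $f:R\to\C$, and an integer $H\geq1$. Give the parameters independent random integer values, each distributed as the difference of two independent uniform elements of $\{1,\ldots,H\}$. For a system $\cF$, put
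\begin{equation}\label{M}
M(\cF)\ :=\ \E_t\ \max_{(g_P)}\Big|\E_{x,y}\prod_{P\in\cF}g_P(x+P(y))\Big|,
\end{equation}
where $g_0=f$ and the other $g_P$ range over all 1-bounded functions on $R$.

\begin{lemma}\label{lem: step}
Every step satisfies $M(\cF)^2\leq M(\cF_Q)$.
\end{lemma}

\begin{proof}
Fix the values of the parameters occurring in $\cF$, and let $A$ be an average attaining the maximum in \eqref{M}. After the substitution $x\mapsto x-Q(y)$, the factors for which $P-Q$ is free of $y$ depend on $x$ alone. The product of the remaining factors is
\[
G(x,y)\ :=\ \prod_{\deg(P-Q)\geq1}g_P\big(x+(P-Q)(y)\big).
\]
(Here degrees are those of the formal polynomials.) By Cauchy--Schwarz in $x$, then \eqref{vdc}, and then the substitution $x\mapsto x+Q(y)$,
\begin{align*}
|A|^2\ \leq\ \E_x\Big|\E_yG(x,y)\Big|^2\ &\leq\ \E_u\E_{x,y}G(x,y)\ol{G(x,y+u)}\\
&=\ \E_u\E_{x,y}\prod_{\deg(P-Q)\geq1}g_P(x+P(y))\,\ol{g_P(x+P^*(y))}.
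\end{align*}
In the last product, the only factor attached to the zero polynomial is $f(x)$. Multiplying together any factors attached to the same polynomial, we see that the average over $(x,y)$ is one of those defining $M(\cF_Q)$. To finish, average over the fixed parameters and use $(\E_t|A|)^2\leq\E_t|A|^2$.
\end{proof}

\subsection{Weights}

No ring appears in the next lemma.

\begin{lemma}\label{lem: terminates}
Every system can be turned, in finitely many steps, into a system whose nonzero members have degree one.
\end{lemma}

\begin{proof}
Let $d_0$ be the maximal degree in the given system. For a system $\cF$ and a polynomial $Q$, let $w_k(\cF,Q)$ be the number of distinct leading forms of degree $k$ among the polynomials $P-Q$, $P\in\cF$. The \emph{weight} of the pair $(\cF,Q)$ is the vector $(w_{d_0},\ldots,w_1)$. Weights are well ordered lexicographically. It therefore suffices to show the following: if $Q\in\cF$ has maximal degree $d$, where $2\leq d\leq d_0$, then $\cF_Q$ has a member $Q'$ of maximal degree such that $(\cF_Q,Q')$ has smaller weight than $(\cF,Q)$.

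Since $P^*-Q=(P-Q)(y+u)$ has the same leading form as $P-Q$, the pairs $(\cF_Q,Q)$ and $(\cF,Q)$ have the same weight. Moreover, $e:=\min_{P\in\cF_Q}\deg(P-Q)$ satisfies $1\leq e\leq d$. Choose $Q'\in\cF_Q$ of maximal degree in $\cF_Q$ and with $\deg(Q'-Q)=e$. This is possible: if $e<d$, the second condition forces $\deg Q'=d$, and if $e=d$, every member of $\cF_Q$ satisfies the second condition.

Passing from $(\cF_Q,Q)$ to $(\cF_Q,Q')$ subtracts $Q'-Q$, which has degree $e$, from the polynomials $P-Q$, which all have degree at least $e$. Leading forms of degree greater than $e$ are unaffected. Of the leading forms of degree $e$, exactly one is cancelled, and the rest stay distinct and nonzero. Thus $w_k$ is unchanged for $k>e$, and $w_e$ drops by one.
\end{proof}

\subsection{Proof of Proposition~\ref{prop: control}}

\begin{proof}
By Lemma~\ref{lem: terminates}, some number $\kappa\geq0$ of steps turn $\cF=\{0,Q_1,\ldots,Q_m\}$ into a system $\cL=\{0,L_1,\ldots,L_s\}$ in which every $L_r$ has degree one. In each $L_r$, pick a variable $y_j$ whose coefficient $a_r\in\Z[t]$ is nonzero, and let $a=a_1\cdots a_s\neq0$. Let $K$ be an integer exceeding both the total degree of $a$ in $t$ and the sum of the absolute values of its coefficients. The data $\kappa$, $s$, $a$, and $K$ depend only on $Q_1,\ldots,Q_m$.

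We may assume $p\geq K$. Take $H=\lfloor(p/K)^{1/K}\rfloor$ in \eqref{M}. Every parameter has absolute value less than $H$, so $|a(t)|<KH^K\leq p$. Whenever $a(t)\neq0$, each integer $a_r(t)$ therefore satisfies $0<|a_r(t)|<p$, and Lemma~\ref{lem: linear} applies. By Lemma~\ref{lem: SZ}, used for the nonzero polynomial $(v,v')\mapsto a(v'-v)$, the probability that $a(t)=0$ is at most $K/H$. Together with Lemma~\ref{lem: step}, this yields
\[
M(\cF)^{2^\kappa}\ \leq\ M(\cL)\ \leq\ \cut fs+\frac KH\ \leq\ \cut fs+2K^2p^{-1/K}.
\]
Hence $M(\cF)\lesssim\cut fs$. The left-hand side of \eqref{control} is at most $M(\cF)$, so the proof is complete.
\end{proof}

\end{document}
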